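\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\expi}{{\rm ex}_{\Pi}}

\title{Exact solutions to extremal multigraph problems\\ with transcendental densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Terry determined, up to a factor $2^{o(n^2)}$, the number of multigraphs on $n$ labelled vertices with at most nine edges on any four vertices. We determine this number up to a factor $1+e^{-\Omega(n)}$ and describe almost all of these multigraphs. This is the smallest case of a theorem about a four-parameter family, for which Day, Falgas-Ravry and Treglown conjectured the maximum product of the edge multiplicities. We prove their conjecture exactly in an explicit range. In its base case the range is $a\geq 2d$, where the best earlier result for general $d$ was asymptotic and required $a>d^2+d$. We also show that the conjecture is false in general, and that the bound $2d$ cannot be lowered to $12d/11$. Finally, for fixed $a\geq 2d$, all but at most one of the limiting densities in the base case are transcendental, with no appeal to Schanuel's conjecture.
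\end{abstract}

\section{Introduction}

We write $\log$ for the natural logarithm and $[n]$ for $\{1,\ldots,n\}$. A \emph{multigraph} $G=(V,w)$ assigns a non-negative integer \emph{multiplicity} $w(uv)$ to each pair of vertices, and $P(G)$ denotes the product of these multiplicities.

\begin{definition}
An \emph{$(s,q)$-graph} is a multigraph in which the multiplicities inside any $s$ vertices add up to at most $q$. The set of $(s,q)$-graphs on $[n]$ is $F(n,s,q)$. The largest value of $P$ on this set is $\expi(n,s,q)$, and $\expi(s,q)=\lim_{n\to\infty}\expi(n,s,q)^{1/\binom n2}$.
\end{definition}

Mubayi and Terry~\cite{MT} proved that
\begin{equation}\label{old}
\expi(n,4,15)=2^{\gamma n^2+O(n)}\qquad\text{and}\qquad |F(n,4,9)|=2^{\gamma n^2+o(n^2)},
\end{equation}
where $\beta=\log 3/\log(9/2)$ and $\gamma=\beta^2/2+\beta(1-\beta)\log_23$. They also showed that $2^\gamma$ is transcendental if Schanuel's conjecture holds. The aim of this paper is to sharpen these statements and to extend them to a large family of pairs $(s,q)$. For example, we will prove that
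\begin{equation}\label{new}
|F(n,4,9)|=\big(1+O(e^{-\Omega(n)})\big)\sum_{k=0}^n\binom nk2^{\binom k2}3^{k(n-k)}.
\end{equation}

Sums of multiplicities in $(s,q)$-graphs were studied by Bondy and Tuza~\cite{BT} and by F\"uredi and K\"undgen~\cite{FK}. For products, Day, Falgas-Ravry and Treglown~\cite{DFT} placed (\ref{old}) in a general conjecture with parameters $a,d,r,s$, stated below as Conjecture~\ref{conj}. Its \emph{base case} is $s=(r-1)(d+1)+2$, and (\ref{old}) corresponds to $(a,d,r,s)=(2,1,2,4)$. Extending results in~\cite{MT2}, they proved the conjecture for $d=0$. They also proved it for $d=1$, $r=2$ and $4\leq s\leq 7$. Falgas-Ravry~\cite{FR} then found the limit $\expi(s,q)$ in the base case for $d=1$ and every $r$.

The closest work to ours is that of Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS}. They found the limit in the base case for all $a>d^2+d$, and for larger $s$ when $a$ is sufficiently large. For large $a$ they also proved stability theorems and treated more general constructions. We go beyond these results in four ways.
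\begin{itemize}
\item We determine $\expi(n,s,q)$ itself and all extremal multigraphs for large $n$. In the base case we need only $a\geq 2d$ (Theorem~\ref{extremal}).
\item We obtain an asymptotic formula for the corresponding number of multigraphs, which earlier work estimates within a factor $2^{o(n^2)}$ (Theorem~\ref{counting}).
\item We disprove the conjecture in general. In particular, the bound $a\geq 2d$ is best possible up to a factor $11/6$ (Theorem~\ref{false}).
\item We prove unconditionally that infinitely many of the limits $\expi(s,q)$ are transcendental (Theorem~\ref{trans}). The transcendence proofs for these limits in~\cite{MT,DFT} assume Schanuel's conjecture.
\end{itemize}

Several of our tools come from earlier work. Deleting vertices of small product-degree, and passing from $s$-sets to smaller sets, are strategies from~\cite{DFT}. Weighted averaging over a partite configuration in the neighbourhood of a vertex is used in~\cite{FR}. The enumeration combines containers with stability as in~\cite{MT2}, and then removes exceptional vertices in the manner of~\cite{EKR,PS}. The main new ingredient is the argument in Section~\ref{secfind}, which finds a large partite configuration by means of a second moment estimate.

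\section{Results}

Throughout, $r\geq2$ and $a>d\geq 1$ are integers, and we put $m=r-1$ and $D=d+1$.

\begin{definition}[\cite{DFT}]
Let $\calV=(V_0,\ldots,V_m)$ be an ordered partition of a finite set, with empty parts allowed. The \emph{template} $T_\calV$ has multiplicity $a-d$ inside $V_0$, multiplicity $a$ inside each of $V_1,\ldots,V_m$, and multiplicity $a+1$ between different parts. The largest sum and the largest product of the multiplicities of an $n$-vertex template are denoted by $\Sigma_{r,d}(a,n)$ and $\Pi_{r,d}(a,n)$.
\end{definition}

\begin{conjecture}[Day, Falgas-Ravry and Treglown {\cite[Conjecture 3.2]{DFT}}]\label{conj}
If $s\geq mD+2$ and $q=\Sigma_{r,d}(a,s)$, then $\expi(n,s,q)=\Pi_{r,d}(a,n)$ for all sufficiently large $n$.
\end{conjecture}

From now on $q=\Sigma_{r,d}(a,s)$ and $\Pi(n)=\Pi_{r,d}(a,n)$. We will use the constants
\[
\lambda=\log\frac{a+1}{a},\qquad \kappa=\frac1\lambda\log\frac{a+1}{a-d},\qquad \omega=\frac1{m\kappa+1},\qquad \rho=\kappa\omega,\qquad \theta=\log(a+1)-\lambda\rho .
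\]
Note that $\omega+m\rho=1$ and $\theta>0$.

\begin{definition}
The parameters $(a,d,r,s)$ are \emph{admissible} if $s\geq mD+2$ and
\[
a\geq\max\Big\{2d,\ d+\ell\binom{d+1}2\Big\},\qquad\text{where }\ \ell=\Big\lfloor\frac{s-r}{mD+1}\Big\rfloor .
\]
\end{definition}

For $mD+2\leq s\leq mD+r$, and so in the base case, the condition is just $a\geq 2d$. For $d=1$ and $2r\leq s\leq 5r-3$, every $a\geq2$ is admissible. For any $d$, $r$ and $s\geq mD+2$, every large $a$ is admissible.

\begin{theorem}\label{extremal}
Let $(a,d,r,s)$ be admissible and let $n$ be sufficiently large. Then $\expi(n,s,q)=\Pi(n)$, and every $G\in F(n,s,q)$ with $P(G)=\Pi(n)$ is a template. In particular $\expi(s,q)=e^\theta$.
\end{theorem}

To state the counting theorem, let
\[
Z(n)=\sum_{\calV}P(T_\calV)=\sum_{n_0+\cdots+n_m=n}\binom{n}{n_0,\ldots,n_m}(a-d)^{\binom{n_0}2}\,a^{\sum_{i\geq1}\binom{n_i}2}\,(a+1)^{\sum_{i<j}n_in_j},
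\]
where $\calV$ runs over the ordered partitions of $[n]$ into $r$ parts.

\begin{theorem}\label{counting}
Let $(a,d,r,s)$ be admissible. Then
\[
\Big|F\Big(n,s,q-\binom s2\Big)\Big|=\big(1+O(e^{-\Omega(n)})\big)\frac{Z(n)}{m!}.
\]
All but a proportion $e^{-\Omega(n)}$ of these multigraphs have a partition $(V_0,\ldots,V_m)$ with multiplicities at most $a-d-1$ inside $V_0$, at most $a-1$ inside the other parts, and at most $a$ between parts.
\end{theorem}

The case $(a,d,r,s)=(2,1,2,4)$ is (\ref{new}). Evaluating the sum there gives the following.

\begin{corollary}
Let $\vartheta(x)=\sum_{k\in\mathbb Z}(2/9)^{(k-x)^2/2}\big(\frac{1-\beta}{\sqrt2\,\beta}\big)^{k-x}$, a positive function of period $1$. Then
\[
|F(n,4,9)|=(1+o(1))\,\frac{\vartheta(\beta n)}{\sqrt{2\pi\beta(1-\beta)n}}\cdot\frac{2^{\gamma n^2-\beta n/2}}{\beta^{\beta n}(1-\beta)^{(1-\beta)n}}.
\]
\end{corollary}
\begin{proof}
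For $k=\beta n+u$ we have $2^{\binom k2}3^{k(n-k)}=2^{\gamma n^2-\beta n/2}(2/9)^{u^2/2}2^{-u/2}$. Let $B=\beta^{-k}(1-\beta)^{k-n}$. Then $\binom nk\leq B$ for every $k$, so the terms of (\ref{new}) with $|u|>\log n$ are negligible. For $|u|\leq\log n$, Stirling's formula gives $\binom nk=(1+o(1))B/\sqrt{2\pi\beta(1-\beta)n}$ uniformly. Now sum over $k$.
\end{proof}

The next result shows that Theorem~\ref{extremal} needs a hypothesis on $a$, both for large $s$ and in the base case.

\begin{theorem}\label{false}
In each of the following cases $\expi(s,q)>\lim_{n\to\infty}\Pi(n)^{1/\binom n2}$, so Conjecture~\ref{conj} fails.
\begin{enumerate}[(a)]
\item $d=1$, $a\geq2$ is arbitrary, $r$ is large in terms of $a$, and $s$ is large in terms of $r$. For $a=2$ one may take $r=3$.
\item $r=2$, $s=d+3$, $d$ is large, and $d<a\leq 12d/11$.
\end{enumerate}
\end{theorem}

We end this section with transcendence. The \emph{six exponentials theorem}~\cite{Lang,Ram} says that if $x_1,x_2\in\mathbb C$ are linearly independent over $\mathbb Q$, and so are $y_1,y_2,y_3\in\mathbb C$, then one of the six numbers $e^{x_iy_j}$ is transcendental.

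\begin{theorem}\label{trans}
Fix $d\geq1$ and $a\geq 2d$, and let $s_r=(r-1)(d+1)+2$. Then $\expi(s_r,\Sigma_{r,d}(a,s_r))$ is transcendental for all $r\geq2$ with at most one exception. In particular, at least one of $\expi(4,15)$ and $\expi(6,41)$ is transcendental.
\end{theorem}
\begin{proof}
The number $\kappa>1$ does not depend on $r$. If $\kappa=u/v$ with integers $u>v>0$, then $(a+1)^{u-v}(a-d)^v=a^u$, which is impossible as $a$ and $a+1$ are coprime. So $\kappa$ is an irrational quotient of logarithms of rationals, and it is transcendental by the Gelfond--Schneider theorem (see~\cite{Lang}).

For $m\geq0$ let $y_m=\lambda/(m\kappa+1)$. Any three of these numbers are linearly independent over $\mathbb Q$, since the rational functions $1/(mX+1)$ are. Both $e^{y_0}$ and $e^{\kappa y_0}$ are rational. By Theorem~\ref{extremal}, the limit for $r=m+1$ equals $(a+1)e^{-\kappa y_m}$. If it is algebraic, then so are $e^{\kappa y_m}$ and $e^{y_m}=e^{\lambda}(e^{\kappa y_m})^{-m}$. Two such values $m\neq m'$ would contradict the six exponentials theorem for $1,\kappa$ and $y_0,y_m,y_{m'}$. For the last assertion take $a=2$, $d=1$ and $r\in\{2,3\}$.
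\end{proof}

\section{Deficiencies, degrees and profiles}

In this section we set up notation and prove three lemmas that serve both the extremal and the counting problem. The \emph{deficiency} of a pair is $b(uv)=a+1-w(uv)$. We write $b(X)$ for the total deficiency of the pairs inside $X$, and $b(v,X)=\sum_{u\in X}b(uv)$ for $v\notin X$. In a template, a pair with ends in $V_i$ and $V_j$ has deficiency $\tau_{ij}$, where $\tau_{00}=D$, $\tau_{ii}=1$ for $i\geq1$, and $\tau_{ij}=0$ for $i\neq j$.

A multigraph is \emph{positive} if all its multiplicities are at least $1$. For an integer $k\leq a$, and for a vertex $v$ of a positive multigraph, let
\[
c(k)=\frac1\lambda\log\frac{a+1}{a+1-k}\qquad\text{and}\qquad \deg(v)=\sum_{u\neq v}c(b(uv)).
\]
The product of the multiplicities at $v$ is $(a+1)^{n-1}e^{-\lambda\deg(v)}$. The function $c$ is strictly convex, with $c(0)=0$ and $c(1)=1$. Hence $c(k)\geq k$ for every integer $k\leq a$, we have $c(k+1)\geq c(k)+1$ for $0\leq k<a$, and $\kappa=c(D)>D$.

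Put $x_0=\omega$ and $x_1=\cdots=x_m=\rho$. Completing the square shows that if $\calV$ has $n$ vertices and $n_i=|V_i|$, then
\begin{equation}\label{square}
\log P(T_\calV)=\theta\binom n2-\frac\lambda2\Big(\kappa(n_0-x_0n)^2+\sum_{i=1}^m(n_i-x_in)^2\Big)+O(n).
\end{equation}
So $\Pi(n)=e^{\theta\binom n2+O(n)}$. A new vertex added to $V_0$ has degree $\kappa n_0$, and one added to $V_i$ with $i\geq1$ has degree $n_i$. The average of these degrees with weights $x_i$ is $\rho n$, so one of them is at most $\rho n$. Therefore
\begin{equation}\label{growth}
\Pi(n+1)\geq e^{\theta n}\Pi(n)\qquad\text{and}\qquad Z(n+1)\geq e^{\theta n}Z(n).
\end{equation}

Let $\Delta(k)$ be the least total deficiency of a $k$-vertex template. A multigraph is an $(s,q)$-graph exactly when $b(X)\geq\Delta(s)$ for all $s$-sets $X$. Successive vertices of $V_0$ contribute $0,D,2D,\ldots$ to the deficiency of a template, and successive vertices of any other part contribute $0,1,2,\ldots$. If $\sigma_1\leq\sigma_2\leq\cdots$ lists the terms of these $r$ sequences, then $\Delta(k)=\sigma_1+\cdots+\sigma_k$. In particular,
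\begin{equation}\label{Delta}
\Delta(jm+1)=m\binom j2\qquad\text{and}\qquad\Delta(jm+2)=m\binom j2+j\qquad(0\leq j\leq D).
\end{equation}
The first $mD+2$ terms can be taken to consist of two terms from $V_0$ and $D$ terms from each other part. Since $s\geq mD+2$, this gives:
\begin{equation}\label{two}
\text{some $s$-vertex template of deficiency $\Delta(s)$ has at least two vertices in every part.}
\end{equation}

From here until the end of Section~\ref{seccount} the parameters are fixed and admissible, and implied constants may depend on them. Admissibility is used only through the following lemma, whose proof is in the Appendix.

\begin{lemma}\label{numbers}
\begin{enumerate}[(i)]
\item $k\rho<\sigma_{k+1}+1$ for $1\leq k<s$.
\item There is an integer $0\leq j\leq d$ such that, with $h=D-j$,
\[
2j+1>\kappa\qquad\text{and}\qquad(\kappa+4)(\kappa-j)<4h(\kappa+1).
\]
\end{enumerate}
\end{lemma}

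\begin{definition}
A sequence of positive $(s,q)$-graphs whose number of vertices $n$ tends to infinity is \emph{lean} if the maximum degree is at most $(\rho+o(1))n$. When we say that $G$ is lean, we mean that $G$ is a member of such a sequence and that $n$ is sufficiently large.
\end{definition}

For a function $f$ on the vertices we write $\E f=\frac1n\sum_vf(v)$. Our functions will be bounded, and we allow them to be undefined at boundedly many vertices. Since $c(k)\geq k$, in a lean multigraph every set $X$ of bounded size satisfies
\begin{equation}\label{average}
\E\,b(v,X)\leq\rho|X|+o(1).
\end{equation}

\begin{lemma}\label{down}
Let $G$ be lean and $1\leq k\leq s$. Then every $k$-set $X$ has $b(X)\geq\Delta(k)$, and equality holds for some $X$. In particular, all deficiencies are non-negative.
\end{lemma}
\begin{proof}
By (\ref{average}), Lemma~\ref{numbers}(i) and integrality, each $k$-set $X$ with $k<s$ has a vertex $v\notin X$ with $b(v,X)\leq\sigma_{k+1}$. The inequality follows by downward induction from $k=s$. Starting from one vertex and repeatedly adding such vertices gives sets with equality.
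\end{proof}

A \emph{profile} is a vector $\mathbf p=(p_0,\ldots,p_m)$ of integers in $[a+1-q,a]$, and its \emph{cost} is $\sum_ix_ic(p_i)$. It is \emph{feasible} if every template remains an $(s,q)$-graph when we add a vertex that has deficiency $p_i$ to all of $V_i$, for each $i$. It is \emph{standard} if it is a row of the matrix $(\tau_{ij})$. Standard profiles have cost $\rho$.

\begin{lemma}\label{profile}
There is $\eta_1>0$ such that every feasible profile that is not standard has cost at least $\rho+\eta_1$.
\end{lemma}
\begin{proof}
There are finitely many profiles, so it suffices to show that a feasible $\mathbf p$ of cost at most $\rho$ is standard. Add a vertex $y$ with profile $\mathbf p$ to a template with $|V_i|=x_in+O(1)$. The result is lean, so $p_i\geq0$ for all $i$ by Lemma~\ref{down}. Apply that lemma to the set consisting of $y$, one vertex of $V_0$, and $D$ vertices of each other part. By (\ref{Delta}) we get $p_0+D\sum_{i\geq1}p_i\geq D$. So $p_0\geq D$, or $p_i\geq1$ for some $i\geq1$. In either case one term of the cost is at least $\rho$. That term must equal $\rho$ and the others must vanish, so $\mathbf p$ is standard.
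\end{proof}

Let $W_0,\ldots,W_m$ be disjoint sets of vertices of a multigraph. A pair $uv$ with $u\in W_i$ and $v\in W_j$ is \emph{full} if $b(uv)\leq\tau_{ij}$, and \emph{bad} if $b(uv)<\tau_{ij}$. Note that bad pairs are full. The system $(W_i)$ is \emph{$N$-rich} if each $W_i$ has more than $N$ vertices and the following holds: any list of at most $s$ subsets of $\bigcup W_i$, each of size at least $N$, has distinct representatives that span only full pairs. The \emph{profile of a vertex} $y$ is then defined by letting $p_i$ be the least integer such that $b(yv)\leq p_i$ for at least $N$ vertices $v\in W_i\setminus\{y\}$.

\begin{lemma}\label{rich}
Suppose a positive $(s,q)$-graph $G$ on at least $s$ vertices contains an $N$-rich system $(W_i)$.
\begin{enumerate}[(i)]
\item The profile of every vertex is feasible.
\item Let $y\neq y'$ be vertices and $0\leq i,i'\leq m$. If each $W_k$ contains at least $N$ vertices $v\neq y,y'$ with $b(yv)\leq\tau_{ik}$ and $b(y'v)\leq\tau_{i'k}$, then $b(yy')\geq\tau_{ii'}$.
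\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $y$ have profile $\mathbf p$, and consider a template on $s-1$ vertices together with a vertex of profile $\mathbf p$. By richness, $G$ has an $s$-set containing $y$ whose deficiencies are at most the corresponding ones in this multigraph. So the latter has total deficiency at least $\Delta(s)$, as required.

For (ii), take the template in (\ref{two}), and let $y$ and $y'$ play the roles of two of its vertices, in parts $i$ and $i'$. Richness supplies the other $s-2$ vertices so that no pair other than $yy'$ has larger deficiency than in the template. If $b(yy')<\tau_{ii'}$, this $s$-set has deficiency less than $\Delta(s)$, a contradiction.
\end{proof}

\section{Extremal result: reduction to two statements about frames}

In this section we deduce Theorem~\ref{extremal} from Theorems~\ref{find} and~\ref{spread} below. A set of vertices is \emph{null} if all pairs inside it have deficiency $0$. A vertex is \emph{null to} a set not containing it if it has deficiency $0$ to every member of that set. A \emph{block} is a null set of size $m$.

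\begin{definition}
A \emph{frame} with $t\geq0$ blocks is a union $K$ of disjoint blocks $B_1,\ldots,B_t$, split into $m$ \emph{columns} that each meet every block once, such that pairs within a column have deficiency $1$ and all other pairs in $K$ have deficiency $0$.
\end{definition}

\begin{theorem}\label{find}
If $G$ is lean, then some vertex of $G$ is null to a frame with more than $\kappa$ blocks.
\end{theorem}

\begin{theorem}\label{spread}
If $G$ is lean and some vertex is null to a frame with more than $\kappa$ blocks, then $V(G)$ has a partition with no bad pairs.
\end{theorem}

These are proved in Sections~\ref{secfind} and~\ref{secspread}. Together they give a statement in the spirit of the Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}: there are $\epsilon>0$ and $n_0\geq s$ such that every positive $(s,q)$-graph on $n\geq n_0$ vertices with all degrees at most $(\rho+\epsilon)(n-1)$ has a partition with no bad pairs. Indeed, otherwise there would be a lean sequence of counterexamples. We prove Theorem~\ref{extremal} together with the following stability statement.

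\begin{lemma}\label{stability}
For every $0<\nu<1/2$ there is $\delta>0$ such that, for large $n$, every $G\in F(n,s,q)$ with $P(G)\geq e^{-\delta n^2}\Pi(n)$ has a partition with at most $\nu n^2$ bad pairs.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{extremal} and Lemma \ref{stability}.}
Let $G\in F(n,s,q)$ be positive, and write $R(H)=P(H)/\Pi(|V(H)|)$. While the current multigraph has $n'>n_0$ vertices and a vertex of degree more than $(\rho+\epsilon)(n'-1)$, delete that vertex. By (\ref{growth}), such a deletion multiplies $R$ by at least $e^{\epsilon\lambda(n'-1)}$. The final multigraph either has $n_0$ vertices, or has a partition with no bad pairs and hence $R\leq1$. So its value of $R$ is at most a constant $C$. If there were $k$ deletions, then
\[
R(G)\leq Ce^{-\epsilon\lambda k(n-1)/2}.
\]
If $R(G)\geq1$ and $n$ is large, then $k=0$. So the multiplicities of $G$ are at most those of some template, and $P(G)\geq\Pi(n)$ forces $G$ to equal that template. Since templates are $(s,q)$-graphs, this proves Theorem~\ref{extremal}.

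If $R(G)\geq e^{-\delta n^2}$ with $\delta=\epsilon\lambda\nu/4$, then $k\leq\nu n$ for large $n$. Extend the partition of the final multigraph arbitrarily to $[n]$. It has at most $\nu n^2$ bad pairs.
\qed

\section{Proof of Theorem \ref{find}}\label{secfind}

The plan is to take a set $S$ with equality in Lemma~\ref{down}, and a largest frame among the vertices that extend $S$ with equality. Averaging will show that certain rare vertices are null to many blocks of this frame. Two such vertices then have a large deficiency between them, and this will contradict the bound on their degrees. Throughout this section $G$ is lean.

\subsection{Tight sets}

For $0\leq j\leq D$, a set $S$ is \emph{tight of level $j$} if $|S|=jm+1$ and $b(S)=m\binom j2$. Such sets exist by Lemma~\ref{down}. By the same lemma and (\ref{Delta}),
\[
\phi_S(v):=b(v,S)-j\geq0\qquad\text{for all }v\notin S.
\]
Let $A(S)=\{v\notin S:\phi_S(v)=0\}$. For example, a single vertex $u$ is tight of level $0$, and $A(\{u\})$ is the set of vertices with deficiency $0$ to $u$.

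Given a frame $K$ with $t$ blocks and $v\notin K$, let $z_K(v)$ be the number of its blocks to which $v$ is null. Deficiencies are non-negative, so
\begin{equation}\label{z}
b(v,K)\geq t-z_K(v).
\end{equation}
We say that $v$ \emph{copies} a column of $K$ if it has deficiency $1$ to every vertex of that column and is null to the rest of $K$.

\begin{lemma}\label{frames}
Let $S$ be tight of level $j\leq d$, and let $K\subseteq A(S)$ be a frame with $t$ blocks.
\begin{enumerate}[(i)]
\item Every $v\notin S\cup K$ has $\phi_S(v)\geq\min\{z_K(v),D-j\}$.
\item Suppose $t\geq1$. Every $v\in A(S)\setminus K$ has $b(v,K)\geq t$, with equality only if $v$ copies a column. Two vertices of $A(S)\setminus K$ that copy the same column have positive deficiency between them.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $k=\min\{z_K(v),D-j\}$, and let $K'$ be the union of $k$ blocks of $K$ to which $v$ is null. Then
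\[
b(S\cup K')=m\binom j2+mkj+m\binom k2=m\binom{j+k}2,
\]
so $S\cup K'$ is tight of level $j+k\leq D$. Hence $b(v,S)=b(v,S\cup K')\geq j+k$.

(ii) The set $A(S)$ contains no null set $X$ of size $m+1$. Otherwise $S\cup X$ would have $(j+1)m+2\leq s$ vertices and deficiency $m\binom{j+1}2+j$, contrary to Lemma~\ref{down} and (\ref{Delta}). Now any choice of one vertex from each column is a block. So $v$ has positive deficiency to every vertex of some column, which gives the first assertion. If two vertices copying the same column had deficiency $0$, then together with one vertex from each other column they would form a null set of size $m+1$.
\end{proof}

\subsection{The second moment argument}

\noindent{\bf Proof of Theorem \ref{find}.}
Suppose the theorem fails. Passing to a subsequence, we may assume that no vertex is null to a frame with more than $\kappa$ blocks. This has two consequences.

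First, frames have bounded size. Indeed, if $K$ had $t=\lfloor\kappa/\omega\rfloor+1$ blocks, then (\ref{average}) and (\ref{z}) would give $\E z_K\geq t(1-m\rho)-o(1)=t\omega-o(1)>\kappa$.

Second, for any frame $K$ and distinct $y,y'\notin K$,
\begin{equation}\label{common}
\text{the number of blocks of $K$ to which both $y$ and $y'$ are null is at most }c(b(yy')).
\end{equation}
To see this, suppose there are $k$ such blocks. They form a frame in $A(\{y\})$, so $k\leq\kappa$, and Lemma~\ref{frames}(i) gives $b(yy')\geq\min\{k,D\}$. Thus $c(b(yy'))\geq k$ if $k\leq D$, and $c(b(yy'))\geq\kappa\geq k$ otherwise.

Take $j$ and $h=D-j$ from Lemma~\ref{numbers}(ii). Fix a tight set $S$ of level $j$, and write $\phi=\phi_S$ and $A=A(S)$. The vertices outside $S\cup A$ fall into two sets,
\[
L=\{v:1\leq\phi(v)<h\}\qquad\text{and}\qquad M=\{v:\phi(v)\geq h\}.
\]
Let $\mu=|M|/n$. By (\ref{average}), $\E\phi\leq(jm+1)\rho-j+o(1)=\omega(\kappa-j)+o(1)$. Hence
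\begin{equation}\label{budget}
\E[\phi\mathbf 1_L]+h\mu\leq\omega(\kappa-j)+o(1).
\end{equation}

Let $K\subseteq A$ be a frame with the largest possible number $t\geq0$ of blocks, and write $z=z_K$. Let $W=\{v\in A\setminus K:b(v,K)=t\}$. Then $W$ contains no block. For $t=0$ this is immediate from maximality. For $t\geq1$, the vertices of such a block would copy distinct columns by Lemma~\ref{frames}(ii), so the block would extend $K$. Let $I$ be a maximal null subset of $W$, possibly empty. Then $|I|\leq m-1$. For $v\notin S\cup K\cup I$ define
\[
f(v)=\big(b(v,K)-t\big)+\big(b(v,I)-1\big).
\]
By (\ref{average}),
\[
\E f\leq(tm+m-1)\rho-t-1+o(1)=-\omega(t+\kappa+1)+o(1).
\]

We now bound $f$ from below. If $v\in W$, then $b(v,I)\geq1$ by the maximality of $I$. If $v\in A\setminus W$, then $b(v,K)\geq t+1$ by Lemma~\ref{frames}(ii). So $f\geq0$ on $A$. Elsewhere $f\geq-z-1$ by (\ref{z}). On $L$, Lemma~\ref{frames}(i) gives $z\leq\phi$, and so $f\geq-2\phi$. Taking averages,
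\begin{equation}\label{first}
\omega(t+\kappa+1)\leq2\,\E[\phi\mathbf 1_L]+\E[z\mathbf 1_M]+\mu+o(1).
\end{equation}

It remains to bound $\E[z\mathbf 1_M]$. Let $\mu_kn$ be the number of vertices of $M$ that are null to the block $B_k$, so that $\E[z\mathbf 1_M]=\sum_k\mu_k$. The sum $\sum_k(\mu_kn)^2$ counts triples $(y,y',k)$ in which $y,y'\in M$ are both null to $B_k$. By (\ref{common}) it is at most $\sum_{y\in M}(\deg(y)+t)$. So $\sum_k\mu_k^2\leq\rho\mu+o(1)$. Since $\mu_k\leq\omega+\mu_k^2/(4\omega)$ and $\rho=\kappa\omega$, we obtain
\begin{equation}\label{second}
\E[z\mathbf 1_M]\leq\omega t+\kappa\mu/4+o(1).
\end{equation}

Substitute (\ref{budget}) and (\ref{second}) into (\ref{first}). The terms $\omega t$ cancel, and we are left with
\[
\omega(2j+1-\kappa)\leq\mu\,(\kappa/4+1-2h)+o(1).
\]
The left side is a positive constant, so $\kappa/4+1-2h>0$. By (\ref{budget}), $\mu\leq\omega(\kappa-j)/h+o(1)$. Letting $n\to\infty$ gives
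\[
h(2j+1-\kappa)\leq(\kappa-j)(\kappa/4+1-2h).
\]
This rearranges to $4h(\kappa+1)\leq(\kappa+4)(\kappa-j)$, contradicting Lemma~\ref{numbers}(ii).
\qed

\section{Proof of Theorem \ref{spread}}\label{secspread}

We first use the frame to partition almost all of the vertices, and then use profiles to classify every vertex. Let $u$ be null to a frame $K$ with exactly $t=\lfloor\kappa\rfloor+1$ blocks. For $v\notin K\cup\{u\}$ put
\[
\Phi(v)=\frac t\kappa\,c(b(uv))+b(v,K)-t.
\]
Since $G$ is lean, $\E\Phi\leq t(\omega+m\rho-1)+o(1)=o(1)$. Lemma~\ref{frames} with $S=\{u\}$ gives the following.
\begin{itemize}
\item If $b(uv)=0$, then $\Phi(v)\geq0$, with equality only if $v$ copies a column.
\item If $1\leq b(uv)\leq d$, then $z_K(v)\leq b(uv)$. So $\Phi(v)\geq(t/\kappa-1)b(uv)>0$ by (\ref{z}).
\item If $b(uv)\geq D$, then $\Phi(v)\geq0$, with equality only if $b(uv)=D$ and $v$ is null to $K$.
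\end{itemize}
Let $W_0$ be the set of vertices with equality in the third case. For $i\geq1$, let $W_i$ be the set of vertices in the first case that copy column $i$. As $\Phi$ takes values in a fixed finite set, $W_0,\ldots,W_m$ cover all but $o(n)$ vertices.

The degree of $u$ shows that $|W_0|\leq(\omega+o(1))n$. The degree of a vertex in column $i$ shows that $|W_i|\leq(\rho+o(1))n$. Since $\omega+m\rho=1$, we have $|W_i|=(x_i+o(1))n$ for all $i$.

Pairs inside $W_0$ have deficiency at least $D$, by Lemma~\ref{frames}(i) with $S$ equal to one end of the pair. Pairs inside any other $W_i$ have deficiency at least $1$, by Lemma~\ref{frames}(ii). For a vertex of $\bigcup W_i$, these lower bounds already account for $(\rho-o(1))n$ of its degree. So it lies in only $o(n)$ pairs inside $\bigcup W_i$ that are not full. Choosing representatives at random now shows that $(W_i)$ is $\zeta n$-rich for every small fixed $\zeta>0$.

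Let $y$ be any vertex of $G$, and let $\mathbf p$ be its profile. Fewer than $\zeta n$ vertices $v\in W_k$ have $b(yv)<p_k$, so $\deg(y)\geq({\rm cost}(\mathbf p)-O(\zeta))n$. If $\zeta$ is small enough, Lemmas~\ref{profile} and~\ref{rich}(i) show that $\mathbf p$ is standard, say equal to row $i(y)$ of $(\tau_{ij})$. Each $v\in W_k$ with $b(yv)>p_k$ adds at least $1$ to our lower bound on $\deg(y)$, so there are only $O(\zeta)n$ such vertices.

For small $\zeta$, any two vertices $y,y'$ therefore satisfy the hypothesis of Lemma~\ref{rich}(ii) with $i=i(y)$ and $i'=i(y')$. So the partition of $V(G)$ according to $i(y)$ has no bad pairs.
\qed

\section{Enumeration and typical structure}\label{seccount}

In this section we prove Theorem~\ref{counting}. Let $\calF$ be the set of positive members of $F(n,s,q)$. Adding $1$ to every multiplicity is a bijection $J\mapsto J^+$ from $F(n,s,q-\binom s2)$ to $\calF$. We say that $G$ \emph{fits} a partition $\calV$ if it has no bad pairs with respect to $\calV$. Exactly $P(T_\calV)$ members of $\calF$ fit $\calV$. Our main task is to show that almost every member of $\calF$ fits some partition.

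We write $o_\delta(1)$ for a quantity that is as small as we like once $\delta$ is small and $n$ is large. For example, there are $e^{o_\delta(1)n^2}$ ways to choose at most $\delta n^2$ pairs and give them multiplicities in $[q]$.

\subsection{Approximate structure}

The following statement combines Theorem 5 and Lemma 1 of~\cite{MT}, in the numbering of the arXiv version. These are the container theorem of~\cite{BMS,ST} and the removal lemma, both in multigraph form.

\begin{theorem}[\cite{MT}]\label{containers}
Let $s\geq2$, $q'\geq0$ and $\delta>0$. For large $n$ there is $\mathcal C\subseteq F(n,s,q')$ with $|\mathcal C|\leq e^{\delta n^2}$ such that, for each $J\in F(n,s,q')$, some $C\in\mathcal C$ satisfies $w_J(uv)\leq w_C(uv)$ for all but at most $\delta n^2$ pairs $uv$.
\end{theorem}

\begin{lemma}\label{approx}
For each $0<\nu<1/2$, all but $e^{-\Omega(n^2)}\Pi(n)$ members of $\calF$ have a partition with at most $\nu n^2$ bad pairs.
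\end{lemma}
\begin{proof}
Let $\delta_1$ be given by Lemma~\ref{stability} for $\nu/2$. Apply Theorem~\ref{containers} with $q'=q-\binom s2$ and a small $\delta\leq\nu/2$. Each $C\in\mathcal C$ accounts for at most $e^{o_\delta(1)n^2}P(C^+)$ members of $\calF$. So those $C$ with $P(C^+)<e^{-\delta_1n^2}\Pi(n)$ together account for at most $e^{-\delta_1n^2/2}\Pi(n)$ members. For any other $C$, the multigraph $C^+$ has a partition with at most $\nu n^2/2$ bad pairs. The members of $\calF$ that $C$ accounts for have at most $\nu n^2$ bad pairs in that partition.
\end{proof}

Put $p=1/(a+1)$ and $\alpha=p\omega/10$. A \emph{full neighbour} of $v$ is a vertex forming a full pair with $v$.

\begin{lemma}\label{typical}
For each small $\xi>0$, all but $e^{-\Omega(n^2)}\Pi(n)$ members of $\calF$ have a partition $\calV$ with the following properties.
\begin{enumerate}[(a)]
\item $\big||V_i|-x_in\big|\leq\xi n$ for all $i$.
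\item All but at most $\xi n$ vertices have at least $2\alpha n$ full neighbours in each part.
\item Let $k\leq s$, and let each of $\calU_1,\ldots,\calU_k$ be a family of at least $\xi n$ disjoint vertex sets of size one or two. Then there are disjoint $A_i\in\calU_i$ such that all pairs joining different sets $A_i$ are full.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{approx} with $\nu$ much smaller than $\xi$. There are $e^{o_\nu(1)n^2}$ choices for $\calV$, the bad pairs, and their multiplicities. Fix one such choice. There are then at most $P(T_\calV)$ ways to choose the other multiplicities. It suffices to show that at most $e^{-\eta n^2}\Pi(n)$ of them violate (a), (b) or (c), where $\eta>0$ does not depend on $\nu$.

If (a) fails, this follows from (\ref{square}). So assume (a), and choose the other multiplicities uniformly at random. Each pair is then full with probability at least $p$, independently of the others.

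If (b) fails, then there are an index $i$ and a set $U$ of $\lceil\xi n/r\rceil$ vertices with fewer than $2\alpha n|U|$ full pairs between $U$ and $V_i\setminus U$. Since $|V_i\setminus U|\geq\omega n/2$, the expected number of such pairs is at least $5\alpha n|U|$. Chernoff's bound and a union bound over $i$ and $U$ give probability $e^{-\Omega(\xi n^2)}$.

For (c), fix the families, with $k\geq2$. Call a tuple of disjoint sets $A_i\in\calU_i$ a \emph{selection}. It has at most $2s^2$ joining pairs. Take a maximal collection of selections no two of which share a joining pair, and let $N$ be its size. Independent uniformly random sets $A_i\in\calU_i$ are disjoint with probability $1-o(1)$. They have any given pair as a joining pair with probability at most $s^2/(\xi n)^2$. Maximality therefore forces $N\geq\xi^2n^2/(3s^4)$. The probability that none of the $N$ selections has all its joining pairs full is at most $(1-p^{2s^2})^N$. A union bound over the $e^{O(n\log n)}$ choices of families completes the proof.
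\end{proof}

\subsection{Removing the exceptional vertices}

Put $\zeta=(2r^2+2)\xi$. Let $H$ be a positive multigraph on a subset of $[n]$, with a partition $(W_0,\ldots,W_m)$. We call $H$, with this partition, \emph{clean} if
\begin{itemize}
\item it has no bad pairs, and $\big||W_i|-x_in\big|\leq\zeta n$ for all $i$;
\item every vertex has at least $\alpha n$ full neighbours in each part;
\item the system $(W_i)$ is $\zeta n$-rich.
\end{itemize}
A further vertex $y$ is \emph{stuck} if, whichever part we put it in, it lies in a bad pair or has fewer than $\alpha n$ full neighbours in some part.

\begin{lemma}\label{core}
Suppose $\xi$ is small and $G\in\calF$ has a partition as in Lemma~\ref{typical}. Then there is a set $Y$ of at most $\zeta n$ vertices such that $G-Y$ has a partition with which it is clean, and every vertex of $Y$ is stuck.
\end{lemma}
\begin{proof}
Suppose the bad pairs contain a matching of size at least $r^2\xi n$. Then at least $\xi n$ of its pairs have their ends in the same two parts, which may coincide. Apply (c) to this family and to $s-2$ families of singletons, taken from the parts prescribed by (\ref{two}). We obtain an $s$-set of deficiency less than $\Delta(s)$, which is impossible.

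Let $Y_0$ consist of the vertices of a maximal matching of bad pairs, together with the exceptional vertices in (b). Then $|Y_0|\leq(2r^2+1)\xi n\leq\alpha n$. Start with $G-Y_0$ and the partition induced by $\calV$. As long as some remaining vertex of $Y_0$ is not stuck, add it to a part that witnesses this.

The first two conditions for being clean hold throughout, by (a) and (b). The third follows from (c), because any set of at least $\zeta n$ vertices has at least $\xi n$ vertices outside $Y_0$, and these have not changed parts. Let $Y$ be the set left over at the end.
\end{proof}

\begin{lemma}\label{links}
There is $\eta_2>0$ such that the following holds for small $\zeta$ and large $n$. Given a clean $H$, there are at most $e^{(\theta-\eta_2)n}$ ways to join a new vertex $y$ to $H$ so that $y$ is stuck and the result is a positive $(s,q)$-graph.
\end{lemma}
\begin{proof}
By Lemma~\ref{rich}(i), the profile $\mathbf p$ of $y$ is feasible. Fix $\mathbf p$. In each $W_k$, fix the set of fewer than $\zeta n$ vertices $v$ with $b(yv)<p_k$, together with the multiplicities $w(yv)$ for these vertices. There are $e^{o_\zeta(1)n}$ ways to do all this. The number of choices for the other multiplicities at $y$ is at most
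\[
\prod_k(a+1-p_k)^{|W_k|}=\exp\big((\log(a+1)-\lambda\,{\rm cost}(\mathbf p)+o_\zeta(1))n\big).
\]
If $\mathbf p$ is not standard, this is at most $e^{(\theta-\lambda\eta_1+o_\zeta(1))n}$ by Lemma~\ref{profile}.

Suppose $\mathbf p$ is row $i$ of $(\tau_{ij})$, so that the bound is $e^{(\theta+o_\zeta(1))n}$. Put $y$ in $W_i$. Since $y$ is stuck, it has too few full neighbours or it lies in a bad pair $yv$. Using Lemma~\ref{rich}(ii) in the second case, we see that one of the following holds.
\begin{enumerate}[(1)]
\item The vertex $y$ has fewer than $\alpha n$ full neighbours in some $W_k$.
\item For some $v\in V(H)$ and some $k$, the vertices $y$ and $v$ have fewer than $\zeta n$ common full neighbours in $W_k$.
\end{enumerate}
Choose the other multiplicities at $y$ uniformly at random. The pairs at $y$ are full independently, each with probability at least $p$. The expected count in (1) is at least $p\omega n/2=5\alpha n$. The expected count in (2) is at least $p\alpha n\geq2\zeta n$. By Chernoff's bound, the probability that (1) or (2) holds is at most $re^{-\alpha n}+rne^{-p\alpha n/8}$. So we may take $\eta_2=\frac12\min\{\lambda\eta_1,p\alpha/8\}$.
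\end{proof}

\noindent{\bf Proof of Theorem \ref{counting}.}
Fix a small $\xi$. We first count the members of $\calF$ that fit no partition. Apart from $e^{-\Omega(n^2)}\Pi(n)\leq e^{-\Omega(n^2)}Z(n)$ exceptions, each of them has a set $Y$ as in Lemma~\ref{core}, and $k=|Y|\geq1$. Given $Y$, there are at most $Z(n-k)$ choices for $G-Y$ with its partition, and at most $q^{k^2}$ choices for the multiplicities inside $Y$. By Lemma~\ref{links} and (\ref{growth}), the total is at most
\[
\sum_{1\leq k\leq\zeta n}n^kZ(n-k)\,q^{k^2}e^{(\theta-\eta_2)nk}\leq Z(n)\sum_{1\leq k\leq\zeta n}\big(n(qe^\theta)^{\zeta n}e^{-\eta_2n}\big)^k=e^{-\Omega(n)}Z(n),
\]
provided $\zeta$ is small.

It remains to count the members that fit some partition. There are exactly $Z(n)$ pairs $(G,\calV)$ in which $G$ fits $\calV$. We claim that, for all but $e^{-\Omega(n)}Z(n)$ of these pairs, $G$ fits exactly $m!$ partitions, namely those obtained by permuting $V_1,\ldots,V_m$. This claim completes the proof.

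By (\ref{square}) we may assume that $\calV$ satisfies Lemma~\ref{typical}(a). Choose $G$ uniformly among the members of $\calF$ that fit $\calV$. Let $\Gamma$ be the graph formed by the pairs of multiplicity $a+1$. With probability $1-e^{-\Omega(n)}$, the following hold.
\begin{itemize}
\item Any two vertices in the same part have an $m$-clique of $\Gamma$ in their common $\Gamma$-neighbourhood. (Test linearly many disjoint transversals of the other $m$ parts; the tests are independent.)
\item Each of $V_1,\ldots,V_m$ contains a pair of multiplicity $a$.
\end{itemize}
Any partition that $G$ fits is a proper colouring of $\Gamma$ with $m+1$ colours. By the first property, each $V_i$ is monochromatic in this colouring, and different parts receive different colours. By the second, and since $a>a-d$, none of $V_1,\ldots,V_m$ can be the part with index $0$. This proves the claim.
\qed

\section{Proof of Theorem \ref{false}}

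We no longer assume admissibility. By (\ref{square}), it suffices in each case to construct $(s,q)$-graphs $G$ with $\log P(G)/\binom n2$ tending to a limit greater than $\theta$. That constructions other than templates can be optimal for small $a$ was shown, for other values of $q$, in~\cite{FMSS}.

\medskip
\noindent{\bf Part (a).}
Let $N=2r^2-r-1$. Label the vertices, as evenly as possible, with the elements of $[r]\times[N]$. Let the deficiency of a pair be the number of coordinates in which its two labels agree. Suppose an $s$-set has $R_i$ vertices with first coordinate $i$ and $C_j$ vertices with second coordinate $j$. Its deficiency is
\[
\sum_i\binom{R_i}2+\sum_j\binom{C_j}2\geq\frac{s^2}2\Big(\frac1r+\frac1N\Big)-s.
\]
Since $N<r(2r-1)$, the coefficient of $s^2$ exceeds $1/(2r-1)$. On the other hand, a template with part sizes in the ratio $1:2:\cdots:2$ shows that $\Delta(s)\leq s^2/(2r-1)+O(s)$. So we have an $(s,q)$-graph when $s$ is large.

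Here $\kappa=c(2)>2$, and the mean of $c(b(uv))$ over all pairs tends to $(r+N-2+\kappa)/(rN)$. We need this to be less than $\rho$, that is,
\[
\frac{rN}{r+N-2+\kappa}>r-1+\frac1\kappa.
\]
As $r\to\infty$ the left side is $r-\frac12+o(1)$, so the inequality holds for large $r$. For $a=2$ and $r=3$ we have $N=14$ and $2.709<\kappa<2.71$. The left side then exceeds $2.371$, and the right side is less than $2.370$.

\medskip
\noindent{\bf Part (b).}
By (\ref{Delta}), $q=a\binom s2+s-1$. Let $L=\lfloor\sqrt d\rfloor$ and $d'=\lceil(d+1+L)/2\rceil$. Split the vertices into sets $U,X_1,Y_1,\ldots,X_L,Y_L$, and use the multiplicities
\begin{itemize}
\item $a-d'$ inside $U$, and $a-1$ inside each $X_k$ and each $Y_k$;
\item $a+1$ between $X_k$ and $U\cup Y_k$, for each $k$;
\item $a$ on all other pairs.
\end{itemize}
Consider an $s$-set with $i$ vertices in $U$, $f_k$ vertices in $X_k$ and $g_k$ vertices in $Y_k$. Put $e_k=f_k-g_k$. The sum of its multiplicities exceeds $a\binom s2$ by
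\[
\sum_k\Big(if_k+f_kg_k-\binom{f_k}2-\binom{g_k}2\Big)-d'\binom i2=\frac{(i+1)(s-i)}2+\sum_k\frac{e_k(i-e_k)}2-d'\binom i2.
\]
For $i=0$ this is at most $s/2$, and for $i=1$ it is at most $s-1$. For $i\geq2$ we have $s-i\leq d+1$, and therefore
\[
d'\binom i2\geq\frac{(i-1)(s-i)}2+\frac{Li^2}8.
\]
Since $e_k(i-e_k)/2\leq i^2/8$, the excess is then at most $s-i$. So we have an $(s,q)$-graph.

Give $U$ a proportion $x$ of the vertices, and share the rest equally among the other $2L$ sets. Then $\log P(G)/\binom n2$ tends to $\log a+\psi$, where
\[
\psi=x(1-x)\lambda+x^2\log\Big(1-\frac{d'}a\Big)+\frac{(1-x)^2}{2L}\log\Big(1-\frac1{a^2}\Big).
\]
It suffices to obtain $\log a+\psi>\theta$ for large $d$ along any sequence of parameters with $d\to\infty$ and $d/a\to z\in[11/12,1]$. Put $\Lambda=-\log(1-z/2)$ and $x=1/(2\Lambda a)$. Then $a^2\psi\to1/(4\Lambda)$. On the other hand,
\[
a^2(\theta-\log a)=\frac{a^2\lambda}{\kappa+1}\longrightarrow\frac1{-\log(1-z)},
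\]
where the limit is $0$ if $z=1$. So we need $(1-z/2)^4>1-z$. The difference of the two sides is convex in $z$, vanishes at $0$, and is positive at $11/12$ because $(13/24)^4>0.086>1/12$. It is therefore positive on $[11/12,1]$.
\qed

\section{Concluding Remarks}

Theorems~\ref{extremal} and~\ref{false} leave open the base case of Conjecture~\ref{conj} for $12d/11<a<2d$. It would be interesting to find the least constant $C$ such that the base case holds for all $r$ whenever $a\geq(C+o(1))d$. We have shown that $12/11\leq C\leq2$, and we have not optimized either bound. Our arguments also give no explicit threshold for $n$, whereas~\cite{DFT} obtains $n\geq30$ for $s=4$.

We cannot exclude the exceptional value of $r$ in Theorem~\ref{trans}, so the transcendence of $\expi(4,15)$ itself remains open. The proof shows that it would follow from the four exponentials conjecture, applied to $1,\kappa$ and $y_0,y_1$.

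\section{Appendix}

\noindent{\bf Proof of Lemma \ref{numbers}.}
Let $g(x)=\log(1+1/x)=\int_0^1\frac{du}{x+u}$. Then $\kappa=\sum_{i=0}^dg(a-i)/g(a)$.

(i) The function $xg(x)$ is strictly increasing, so $g(a-i)/g(a)<a/(a-i)$ for $1\leq i\leq d$. Hence
\[
\kappa-D<\sum_{i=1}^d\frac i{a-i}\leq\frac1{a-d}\binom{d+1}2,
\]
and admissibility gives $\ell(\kappa-D)<1$.

Let $1\leq k<s$, $\sigma=\sigma_{k+1}$ and $i=k-m(\sigma+1)$. Since $1/\rho=m+1/\kappa$, we must show that $i\kappa<\sigma+1$. We may assume $i\geq1$. Exactly $m(\sigma+1)+\lfloor\sigma/D\rfloor+1$ terms of the sequence $(\sigma_j)$ are at most $\sigma$, and this number is at least $k+1$. So $\sigma\geq iD$. Consequently $s-1\geq k\geq i(mD+1)+m$, which gives $i\leq\ell$. Therefore $i\kappa=iD+i(\kappa-D)<\sigma+1$.

(ii) The integral representation shows that $g$ is log-convex, so each ratio $g(a-i)/g(a)$ is non-increasing in $a$. By Jensen's inequality it also gives $g(x)\geq1/(x+\frac12)$. Since $a\geq2d$,
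\[
\kappa\leq\frac{\log((2d+1)/d)}{g(2d)}=1+\frac{\log2}{g(2d)}\leq1+\Big(2d+\frac12\Big)\log2<\frac{7D}5.
\]
Take $h=\lfloor(3D+5)/10\rfloor$ and $j=D-h$. Since $D\geq2$, we have $1\leq h\leq D$. Also $2j+1\geq7D/5>\kappa$.

The quadratic $Q(x)=(x+4)(x-j)-4h(x+1)$ is convex, $Q(j)<0$, and
\[
Q(7D/5)=\frac D{25}(14D+40-105h).
\]
This value is negative. For $D\leq4$, use $h\geq1$. For $D\geq5$, use $h\geq(3D-4)/10$. As $j<\kappa<7D/5$, it follows that $Q(\kappa)<0$.
\qed

\end{document}
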